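\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sm}{\setminus}

\title{Hamilton cycles and Hamilton decompositions\\ in randomly perturbed regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many random edges must be added to a $d$-regular graph on $n$ vertices to make it Hamiltonian? We show that for every $1\le d=o(n)$ the answer in the worst case is $(1+o(1))\frac{n}{2d}\log\frac nd$. We also show that adding $O(\log^2 n)$ random $2$-factors to any regular graph, of any degree, gives with high probability a multigraph whose entire edge set decomposes into Hamilton cycles and at most one perfect matching. The first proof moves the endpoints of a linear forest along random walks made of P\'osa rotations. The second uses an absorption argument based on contiguity.
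\end{abstract}

\section{Introduction}

A graph is Hamiltonian if it has a cycle through all of its vertices. A \emph{Hamilton decomposition} of a regular graph is a partition of its edges into such cycles, together with one perfect matching if the degree is odd. Both properties are well understood for very dense graphs and for random graphs. Minimum degree $n/2$ on $n$ vertices forces a Hamilton cycle \cite{Dirac}, and in a large regular graph it forces a Hamilton decomposition \cite{CKLOT,KO}. The random graph $G(n,p)$ becomes Hamiltonian with high probability (whp) at $p\sim(\log n)/n$ \cite{KS,Posa}. The random $d$-regular graph $G_{n,d}$ with fixed $d\ge3$ is whp Hamiltonian \cite{RW}, and whp has a Hamilton decomposition \cite{KW}.

Bohman, Frieze and Martin \cite{BFM} combined these settings by asking how many random edges make a given graph Hamiltonian. For graphs of minimum degree $d=o(n)$ the answer has order $n\log(n/d)$ \cite{HMMMP}, and Ma and Yan \cite{MY} recently found the sharp constant. Espuny D\'iaz and Gir\~ao \cite{EG} instead added a random $2$-factor $F\sim G_{n,2}$, and Dragani\'c and Keevash \cite{DK} showed that minimum degree $(1+o(1))\sqrt{n\log n/2}$ is then the right condition. They also found that regular graphs behave much better, as polylogarithmic degree suffices. Their conjecture that $G\cup F$ is whp Hamiltonian for every regular graph $G$ of positive degree was proved by Henderson, Longbrake, Mao and Morawski \cite{HLMM}.

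The cycles found in \cite{DK,HLMM} consist almost entirely of random edges, with $G$ used only to connect the few cycles of $F$. These results therefore leave open how close a regular graph itself is to being Hamiltonian. We give two answers. The first determines the sharp threshold for the number of random edges, at every sublinear degree.

\begin{thm}\label{thm:upper}
Fix $\eps>0$ and let $1\le d=o(n)$. If $G$ is an $n$-vertex $d$-regular graph and
$p\ge(1+\eps)\frac{\log(n/d)}{dn}$, then whp $G\cup G(n,p)$ is Hamiltonian.
\end{thm}

\begin{thm}\label{thm:lower}
Fix $\eps>0$ and let $1\le d=o(n)$ with $dn$ even. There is an $n$-vertex $d$-regular graph $G$ such that if
$p\le(1-\eps)\frac{\log(n/d)}{dn}$, then whp $G\cup G(n,p)$ is not Hamiltonian.
\end{thm}

Thus regularity saves a factor of order $d$ over minimum degree $d$, and $o(n)$ random edges suffice once $d=\omega(\log n)$. One cannot merely assume that the degrees agree up to a constant factor, since $K_{n/3,2n/3}$ needs $\Omega(n)$ new edges.

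The second answer is that a sparse random perturbation lets us use all edges of $G$ at once. We write $+$ for the union in which parallel edges are kept, so that a sum of regular graphs is regular.

\begin{thm}\label{thm:decomp}
There is a constant $C$ such that the following holds. Let $G$ be an $n$-vertex $d$-regular graph with $d\ge1$, and let $F_1,\dots,F_r\sim G_{n,2}$ be independent, where $r\ge C\min\{d,\log^2n\}$. Then whp $G+F_1+\dots+F_r$ has a Hamilton decomposition.
\end{thm}

Here $G$ may have any density and need not be connected. We do not expect the bound on $r$ to be optimal. However, the same statement with $r=1$ would imply the Linear Arboricity Conjecture for all even degrees (see Section~\ref{sec:conc}).

Both proofs build on the work of Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDGHMM} on linear forests in regular graphs. For Theorem~\ref{thm:upper} we refine their argument to obtain a forest with scattered endpoints. We then let the endpoints perform random walks until they can be joined, and a coupling with Poisson processes gives the sharp constant. For Theorem~\ref{thm:decomp}, the main step is to show that a bounded number of random $2$-factors can absorb an arbitrary $2$-factor.

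\medskip
\emph{Notation.} All graphs and multigraphs are loopless, with vertex set $V$ of size $n$ unless stated otherwise. We write $N_G(v)$ for the neighbourhood of $v$ in $G$, and $N_G(S)=\bigcup_{v\in S}N_G(v)$. Logarithms are natural, asymptotics refer to $n\to\infty$, and implicit constants may depend on $\eps$.

\section{Random graphs and random $2$-factors}

This section collects our probabilistic tools and proves Theorem~\ref{thm:lower}. We use Chernoff bounds freely, including the following adaptive form.

\begin{lem}\label{lem:tail}
Let $X$ be a sum of indicator variables that are revealed one at a time. Suppose that their conditional success probabilities $p_i$ always satisfy $\sum_ip_i\le\mu$. Then $\PP(X\ge j)\le(e\mu/j)^j$ for $j\ge\mu$.
\end{lem}

\begin{proof}
For $\theta=j/\mu$ we have $\EE[\theta^Xe^{-(\theta-1)\sum p_i}]\le1$. Now apply Markov's inequality.
\end{proof}

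\begin{lem}\label{lem:sparse}
Fix $\beta>0$ and let $pn\to\infty$. Then whp every set $U$ with $|U|\le\beta n/3$ spans at most $\beta pn|U|$ edges of $G(n,p)$.
\end{lem}

\begin{proof}
The failure probability is at most $\sum_{1\le u\le\beta n/3}\big[\frac{en}u\big(\frac{eu}{2\beta n}\big)^{\beta pn}\big]^u=o(1)$.
\end{proof}

Two random models are \emph{contiguous} if the same events hold whp in both. This relation, and its one-sided version, are preserved by taking a bounded number of independent copies and by applying the same random operation to both models. Let $G'_{n,k}$ be the $k$-regular multigraph given by the configuration model, conditioned on having no loops. The following facts are contained in \cite[Section~9.5]{JLR} (see also \cite{GJKW}), and part (iii) is due to Kim and Wormald \cite{KW}. For part (i), note that $G_{n,2}$ is $G'_{n,2}$ conditioned on an event of probability $\Omega(1)$.

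\begin{thm}\label{thm:contig}
Fix $j\ge2$.
\begin{enumerate}
\item[(i)] Any event that holds whp for $G'_{n,2j}$ holds whp for the sum of $j$ independent copies of $G_{n,2}$.
\item[(ii)] For even $n$, the sum of $2j$ independent uniformly random perfect matchings is contiguous to $G'_{n,2j}$.
\item[(iii)] Whp $G'_{n,2j}$ has a Hamilton decomposition.
\end{enumerate}
\end{thm}

We will also need to find a binomial random graph inside a sum of random $2$-factors.

\begin{lem}\label{lem:embed}
Let $20\log n\le r\le n$. Independent $F_1,\dots,F_r\sim G_{n,2}$ can be coupled with $R\sim G(n,\frac r{40n})$ so that whp $R\subseteq F_1+\dots+F_r$.
\end{lem}

\begin{proof}
For each pair $e$ and each $i\in[r]$, run an independent Poisson clock of rate $1$ until time $1/(10n)$. When it rings, add $e$ to a matching $M_i$ if $M_i$ covers neither of its ends. The $M_i$ are independent, and each is uniformly distributed given its size. For $a\le n/3$, a uniformly random $a$-edge matching inside $G_{n,2}$ is also uniformly distributed, by symmetry. So we can couple $M_i$ with $F_i$, independently for each $i$, so that $M_i\subseteq F_i$ whenever $|M_i|\le n/3$. Whp this size bound holds for all $i$.

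Each $M_i$ covers a given vertex with probability at most $1/10$, so whp no vertex is covered by more than $r/4$ matchings. While this holds, each pair $e$ is being added at some total rate $\rho_e\ge r/2$. Record each addition of $e$ with probability $r/(2\rho_e)$, and continue with independent clocks of rate $r/2$ if the condition ever fails. The recorded additions form independent Poisson processes of rate $r/2$. Thus pairs are recorded independently with probability $1-e^{-r/(20n)}\ge r/(40n)$.
\end{proof}

We now give the lower bound construction.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ consist of $\lfloor n/2d\rfloor-1$ copies of $K_{d,d}$ and any $d$-regular graph on the remaining vertices. Choose one side $A$ of each copy. No random edge meets a given $A$ with probability at least $(1-p)^{dn}\ge(n/d)^{-1+\eps-o(1)}$, so the expected number of such sides tends to infinity. For two sides, the joint probability exceeds the product by a factor $(1-p)^{-d^2}=1+o(1)$. By Chebyshev's inequality, whp some $A$ meets no random edge. In any $2$-factor, the $2d$ edges at $A$ then saturate the opposite side, so no edge leaves this copy of $K_{d,d}$.
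\end{proof}

\section{Linear forests with scattered endpoints}

A \emph{linear forest} is a collection of vertex-disjoint paths covering $V$. We regard the two \emph{endpoints} of each path as tokens placed on vertices, so a one-vertex path carries two of them. Two endpoints are \emph{compatible} if they belong to different paths, or if there is only one path. We \emph{join} compatible endpoints by adding the edge between them. This removes both tokens, and either merges two paths or completes a Hamilton cycle.

Suppose that a linear forest $T$ has an endpoint at $x$, and that $w\ne x$ carries no endpoint of another path. Choose $w^-\in N_T(w)$, taking it on the side of $x$ if $w$ and $x$ lie on the same path. Replacing $ww^-$ by $wx$ gives a linear forest in which this endpoint has moved to $w^-$ and no other endpoint has moved. (Nothing changes if $wx\in T$.) This is a \emph{rotation} with \emph{pivot} $w$, and a \emph{$G$-rotation} if $wx\in G$. We use two rules for choosing $w^-$.
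\begin{itemize}
\item[(R1)] Orient all paths, with the path of $x$ oriented away from $x$, and let $w^-$ be the predecessor of $w$. Then distinct pivots give distinct new positions.
\item[(R2)] Suppose that $w$ has degree $2$ in $T$ and that an endpoint $y$ is compatible with $x$. If $w$ lies on the path of $y$ but not that of $x$, take $w^-$ on the side away from $y$. Then the two endpoints remain compatible.
\end{itemize}

In the rest of this section $G$ is $d$-regular. A linear forest in $G$ is \emph{minimum} if it has as few paths as possible. Endpoints of different paths in such a forest are not adjacent in $G$, so every $G$-neighbour of an endpoint is a possible pivot. Moreover, $G$-rotations preserve minimality and are reversible.

Given a minimum linear forest $T$, declare some endpoints \emph{fixed} and the others \emph{free}. A forest is \emph{reachable} if it arises from $T$ by $G$-rotations of free endpoints. A vertex is \emph{live} if it carries a free endpoint in some reachable forest. A set is \emph{exclusive} if no reachable forest has two free endpoints in it. Fixing endpoints in this way is the idea of Christoph et al.\ \cite{CDGHMM}. The next lemma is a form of their double counting argument, which we include because we need its precise outcome.

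\begin{lem}\label{lem:count}
If there is a free endpoint, then some vertex $w$ has more than $d/4$ live neighbours in $G$, and either $w$ is live or $N_G(w)$ is exclusive.
\end{lem}

\begin{proof}
Let $A$ be the set of live vertices and $f(w)=|N_T(w)\cap A|$. As $A$ contains an endpoint, $\sum_wf(w)<2|A|$.

Suppose that $w\notin A$ and $f(w)=1$. We claim that $N_G(w)$ is exclusive. The edges at $w$ change only when $w$ is a pivot, which exchanges one live neighbour for another. So $w$ has exactly one live neighbour in every reachable forest $T'$. Suppose that $T'$ has two free endpoints in $N_G(w)$. If $w$ has degree $1$, then one of them is on another path, contradicting minimality. Otherwise $w$ has a neighbour $w'\notin A$ in $T'$. One of the two endpoints is not on the path of $w$ in $T'-ww'$, and can be rotated to $w'$. This contradicts $w'\notin A$.

By reversibility, one sequence of rotations starting at $T$ visits all reachable forests. Let $\tau(u)$ be the first time that $u$ carries a free endpoint, with $\tau(u)=\infty$ for $u\notin A$. We claim that $f(w)\ge1$ whenever $uw\in G$, $u\in A$ and $\tau(u)\le\tau(w)$. Indeed, if $f(w)=0$ then the edges at $w$ cannot change before time $\tau(w)$. Ties occur only at time $0$, so these edges are unchanged at time $\tau(u)$. Rotating $u$ with pivot $w$ then shows that $N_T(w)$ meets $A$, a contradiction.

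Charge each edge of $G$ inside $A$ twice to an end with $f\ge1$, and each edge leaving $A$ once to its end outside $A$. The total charge is $d|A|$. If the lemma fails, then a live vertex receives at most $d/2$, and so does a vertex $w\notin A$ with $f(w)=1$. Thus every $w$ receives at most $df(w)/2$, and the total is less than $d|A|$, a contradiction.
\end{proof}

We deduce that the endpoints can be placed so that few of them lie in any one neighbourhood.

\begin{lem}\label{lem:scatter}
There is a random minimum linear forest of $G$ with at most $16n/d$ endpoints such that, for every vertex $v$, the number $c(v)$ of endpoints in $N_G(v)$ satisfies $\PP(c(v)\ge j)\le(32e/j)^j$ for $j\ge32$.
\end{lem}

\begin{proof}
Start from any minimum linear forest with all endpoints free. We repeatedly pass to a reachable forest and fix an endpoint, so the set of live vertices only shrinks. Given an exclusive set $P$ of live vertices, to \emph{sample from $P$} means to choose a uniformly random vertex of $P$, bring a free endpoint there, and fix it. Afterwards no vertex of $P$ is live.

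While there is a free endpoint, take $w$ from Lemma~\ref{lem:count} and let $P$ be its set of live neighbours. If $P$ is exclusive, sample from it. Otherwise, bring a free endpoint to $w$, fix it, and call it \emph{parked}. By minimality, $N_G(w)$ is now exclusive. If at least $d/8$ vertices of $P$ are still live, sample from them. In either case at least $d/8$ vertices of $P$ have ceased to be live, and we assign these to the parked endpoint. The sampled sets are pairwise disjoint, and so are the assigned sets. Hence there are at most $16n/d$ endpoints.

Finally, rotate each parked endpoint once, using a uniformly random pivot from its assigned set. During this last stage each vertex is a pivot at most once, so it has at most three forest neighbours in total over the stage.

Now consider the conditional probabilities that the successive random choices place an endpoint in $N_G(v)$. For the sampled endpoints they sum to at most $(8/d)\cdot d$, and for the parked endpoints to at most $(8/d)\cdot3d$. The result follows from Lemma~\ref{lem:tail}.
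\end{proof}

\section{The sharp threshold}

Here we prove Theorem~\ref{thm:upper}. We may assume that $\eps\le1$ and, by passing to subsequences, that $d$ is constant or $d\to\infty$. Put
\[ m=n/d,\qquad L=\log m,\qquad p_0=\frac{(1+\eps/2)L}{dn},\qquad p_1=\frac{\eps L}{2dn}. \]
It suffices to find a Hamilton cycle in $G\cup R_0\cup R_1$, where $R_i\sim G(n,p_i)$ are independent. Constant $d$ needs only P\'osa's original method and is treated at the end of the section. Until then, assume $d\to\infty$.

The plan is as follows. An endpoint can reach $d$ vertices by one $G$-rotation, and $p_0$ is just large enough for one of these to meet an edge of $R_0$. Rotating along that edge sends the endpoint to an almost uniformly random vertex, where the move can be repeated. When there are $t$ paths, each move offers about $td^2$ new pairs on which an edge of $R_1$ would give a join. So we expect to finish after about $\sum_{t\le m}(1+\frac m{tL})=O(m)$ moves. A typical vertex is then examined only $O(1)$ times, and this is why we lose nothing in the constant.

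To separate the walk from the exposure of $R_0$, we run it with an oracle. A \emph{query} is a set $S$ of $d-2$ vertices, and its \emph{answer} is a fresh uniformly random pair $(u,z)\in S\times(V\sm S)$. The \emph{load} of a vertex is the number of queries containing it.

\begin{lem}\label{lem:oracle}
Let $\ell=o(L)$. Suppose that a randomised algorithm makes at most $mL$ queries, and that the expected number of vertices with final load above $\ell$ is $O(n/m^4)$. Then the answers can be coupled with $R_0$ so that whp they are all edges of $R_0$, with $R_0$ independent of the algorithm's other randomness.
\end{lem}

\begin{proof}
Give each pair of vertices an independent Poisson process of rate $1$ on $[0,\infty)$, and a pointer starting at $0$. As $1-e^{-p_0}\le p_0$, we may let $R_0$ contain every pair with a point in $[0,p_0]$. To answer $S$, advance the pointers of all $D=(d-2)(n-d+2)$ pairs leaving $S$ at equal speed, and return the first pair whose pointer reaches a new point. By memorylessness the answer is uniform, and the distances advanced in successive queries are independent exponential variables of mean $1/D$. These distances are independent of the whole run of the algorithm.

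Call a vertex \emph{heavy} once its load exceeds $\ell$. By Markov's inequality, whp there are never more than $n/m^3=d/m^2$ heavy vertices. While this holds, an answer contains an already heavy vertex with probability $O(m^{-2})$. So whp no answer does.

Condition on such a run. When a pair is returned, its pointer is a sum of at most $2\ell+1$ of the exponential variables. For fixed $\theta\in(0,1)$, this sum exceeds $p_0$ with probability at most
\[ (1-\theta)^{-2\ell-1}e^{-\theta Dp_0}=m^{-\theta(1+\eps/2)+o(1)}. \]
This is $o(1/(mL))$ if $\theta$ is close enough to $1$, so a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} when $d\to\infty$]
We give an algorithm that whp builds a Hamilton cycle from edges of $G$, edges of $R_1$ and answers. We also check that it satisfies Lemma~\ref{lem:oracle} with $\ell=4\ell_0$, where $\ell_0=L/\sqrt{\log L}$. Note that
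\begin{equation}\label{eq:tail}
(e\mu/\ell_0)^{\ell_0}=m^{-\omega(1)}\qquad\text{for }\mu=O(\sqrt L).
\end{equation}

Suppose that an endpoint is not adjacent in $G$ to an endpoint of another path. By (R1), one $G$-rotation can move it to any of $d$ distinct vertices. To \emph{prepare} the endpoint, we query $d-2$ of these, receive an answer $(u,z)$, and rotate the endpoint to $u$. We call $z$ its \emph{ticket}, and do not look at $z$ until we use it. Below, conditioning on the past never includes unrevealed tickets.

\medskip
\emph{Phase 1: preparing the endpoints.}
\medskip

Let $T_0$ be the forest from Lemma~\ref{lem:scatter}, which has at most $8m$ paths. Prepare its endpoints in turn. This is possible because the forest remains minimum.

The load of a vertex $v$ in this phase is at most $\sum_wc(w)$, where $w$ ranges over the vertices that are forest neighbours of $v$ at some time in the phase. At most two such $w$ are neighbours of $v$ in $T_0$ or pivots used by an endpoint starting at $v$. Every other such $w$ is the start of an endpoint that used $v$ as its pivot. There are at most $c(v)$ of these, and each has $c(w)\le1$ by minimality of $T_0$.

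Let $W=\{w:c(w)>\ell_0\}$. It follows that a vertex of load above $3\ell_0$ lies in $W\cup N_{T_0}(W)$, or is an endpoint of $T_0$ in $N_G(W)$. There are at most $(3+16m)|W|$ such vertices. By Lemma~\ref{lem:scatter} and \eqref{eq:tail}, their expected number is at most $nm^{-\omega(1)}$.

\medskip
\emph{Phase 2: moving and joining the endpoints.}
\medskip

We work in rounds until we have a Hamilton cycle. If a round starts with $t$ paths, choose
\[ k=k(t)=\min\{2t,\lfloor m/L\rfloor\} \]
endpoints. Treat each of them in turn as follows, unless an earlier join has removed it. Say it is at $y$.
\begin{enumerate}
\item Reveal its ticket $z$. If $z$ carries a compatible endpoint, join the two. Otherwise rotate with pivot $z$, using (R1) with an orientation chosen in advance. Let $x$ be the new position.
\item If $x$ is adjacent in $G$ to a compatible endpoint, join the two. Otherwise prepare the endpoint with a query $S$ avoiding $y$ and $z$, and call it \emph{refreshed}.
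\end{enumerate}
A pair $ab$ is a \emph{link} if we can move one refreshed endpoint to $a$ and then another to $b$, by one $G$-rotation each, so that they end up compatible. Only endpoints refreshed in the current round count. To finish the round, as long as some link has not been exposed in $R_1$, we expose one. If it is an edge of $R_1$, we perform the two rotations and the join.

We abort if, at the start of a round, more than $n^2/\sqrt L$ pairs have been exposed or the sum of $k$ over earlier rounds exceeds $m\sqrt L$. In particular, there are at most $mL$ queries in all.

Condition on the past just before step 1, and let $T$ be the current forest. Then $x$ takes each value with probability at most $2/n$. Step 1 gives new forest neighbours only to $y$ and $z$, so $v\in S$ implies $x\in N_G(N_T(v))$. Hence, for every vertex $v$,
\begin{equation}\label{eq:spread}
\PP(v\in S)\le4/m\qquad\text{and}\qquad\PP(\text{the endpoint is refreshed and lands at }v)\le5/n.
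\end{equation}
By Lemma~\ref{lem:tail} and \eqref{eq:tail}, the load of $v$ in Phase 2 exceeds $\ell_0$ with probability $m^{-\omega(1)}$. So Lemma~\ref{lem:oracle} applies, and it remains to show that whp we do not abort.

\medskip
\emph{Counting joins in one round.}
\medskip

Condition on the past at the start of a round, and now let $T$ be the forest at that time. Let $J$ be the number of joins and $Y$ the number of pairs exposed in the round. We claim that
\begin{equation}\label{eq:joins}
\EE J\ge\frac{p_1k^2d^2}{120}=\frac{\eps k^2L}{240m}.
\end{equation}

An \emph{option} is a pair $(i,w)$ such that the $i$th chosen endpoint is refreshed and lands in $N_G(w)$. By \eqref{eq:spread}, this has probability at most $5/m$ given the earlier moves. The option is \emph{bad} if $w$ is an endpoint of $T$, or if there is an option $(j,w')$ with $j\ne i$ and $w'\in\{w\}\cup N_T(w)$. Otherwise it is \emph{good}. The expected number of bad options is at most
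\[ k\cdot16m\cdot(5/m)+k^2\cdot3n\cdot(5/m)^2=o(kd), \]
since $d\to\infty$ and $k=o(m)$. An ordered pair of options $(i,w),(j,w')$ with $i\ne j$ is \emph{stale} if some pair between $N_T(w)$ and $N_T(w')$ was exposed before the round. The expected number of stale pairs is at most
\[ k^2\cdot(8n^2/\sqrt L)\cdot(5/m)^2=o(k^2d^2). \]
So with probability $1-o(1)$ there are $o(kd)$ bad options and $o(k^2d^2)$ stale pairs.

Suppose that this holds and that $J<k/10$, and consider the forest at the end of the round. More than $4k/5$ refreshed endpoints survive. If $t=1$ they are compatible. Otherwise there are at least four, and each is incompatible with at most one other. So they form at least $k^2/4$ ordered compatible pairs.

The round changed the forest neighbours of only $O(k)$ vertices, and each vertex occurs in at most one good option. Thus at least $(\frac14-o(1))k^2d^2$ ordered pairs of good options $(i,w),(j,w')$ are not stale, belong to compatible surviving endpoints, and have the edges at $w$ and $w'$ unchanged.

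For such a pair, use (R2) to rotate endpoint $i$ with pivot $w$ to some $a\in N_T(w)$. This does not affect the edges at $w'$, since $w'$ has degree $2$ and $w'\notin\{w,a\}$. Then use (R2) to rotate endpoint $j$ with pivot $w'$ to some $b\in N_T(w')$. This shows that $ab$ is a link. It has been exposed because the round is over, and it was not exposed before the round. Each pair $ab$ arises in this way at most $8$ times, so $Y\ge k^2d^2/40$.

We conclude that one of the events $J\ge k/10$ and $Y\ge k^2d^2/40$ has probability at least $1/3$. As $p_1k^2d^2\le k$ and $\EE J\ge p_1\EE Y$, both cases give \eqref{eq:joins}.

\medskip
\emph{Completing the cycle.}
\medskip

Let $\Psi(t)=\sum_{i=1}^t1/k(i)$, where a Hamilton cycle has $t=0$. Initially $\Psi\le\Psi(8m)=O(L)$. Each join in a round lowers $\Psi$ by at least $1/k$, so by \eqref{eq:joins} the round lowers $\Psi$ by at least $\eps kL/(240m)$ in expectation. Hence the sum of $k$ over all rounds has expectation $O(m)$. Also, there are at most $8m$ joins, so the expected number of exposed pairs is at most $8m/p_1=O(n^2/L)$. By Markov's inequality, whp we do not abort.
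\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} when $d$ is constant]
Fix a small $\eta>0$. Call a vertex \emph{poor} if its degree in $R_0$ is less than $\eta L$, and \emph{rich} otherwise. For some constant $\alpha>0$, whp:
\begin{enumerate}
\item[(a)] no ball of radius $2$ in $G\cup R_0\cup R_1$ contains $d$ poor vertices;
\item[(b)] every set $U$ with $|U|\le\alpha n$ spans at most $\eta L|U|/(7d)$ edges of $R_0$.
\end{enumerate}
Part (b) follows from Lemma~\ref{lem:sparse}. For (a), the expected number of trees with at most $2d$ edges in $G\cup R_0\cup R_1$ is $n^{1+o(1)}$. Given such a tree and $d$ of its vertices, the number of $R_0$-edges from these vertices to the outside of the tree is binomial with mean $(1+\eps/2-o(1))\log n$. It is less than $d\eta L$ with probability at most $n^{-1-\eps/4}$.

Add the edges of $R_1$ to $G\cup R_0$ in random order. Let $H$ be the current graph, and suppose that (b) holds and that $H$ satisfies (a). Every vertex is rich or has a rich $G$-neighbour, so at least a $1/(d+1)$ fraction of each component is rich. By (b), every component has more than $\alpha n$ vertices.

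Take a longest path in $H$, fix one end, and let $S$ be the set of positions that the other end can reach by rotations. P\'osa's lemma \cite{Posa} states that $U=S\cup N_H(S)$ has size at most $3|S|$. From each $x\in S$, the $G$-rotations give $d$ vertices of $S$ within distance $2$ of $x$, and by (a) one of them is rich. By (a) again, at least $|S|/d$ vertices of $S$ are rich. So $U$ spans at least $\eta L|U|/(6d)$ edges of $R_0$, and (b) gives $|S|>\alpha n/3$. Rotating the other end too, we obtain $\Omega(n^2)$ pairs that close a longest path into a cycle.

Hence, unless $H$ is already Hamiltonian, the next edge has probability $\Omega(1)$ of merging two components, lengthening the longest path or completing a Hamilton cycle. We need $O(n)$ successes from $\Theta(n\log n)$ edges, so whp we succeed.
\end{proof}

\section{Hamilton decompositions}

We prove Theorem~\ref{thm:decomp} in two steps. First we remove Hamilton cycles until the remaining multigraph has degree $O(\log^2n)$. Then we split the remainder into $2$-factors and absorb them one at a time. The first step starts from the following result.

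\begin{thm}[Christoph et al.\ \cite{CDGHMM}]\label{thm:la}
The edges of any $n$-vertex graph of maximum degree $d$ can be partitioned into $d/2+O(\log n)$ linear forests.
\end{thm}

We turn these forests into Hamilton cycles by short sequences of rotations in a reserved random graph, in the spirit of Knox, K\"uhn and Osthus \cite{KKO}.

\begin{lem}\label{lem:pack}
There is a constant $C_0$ such that the following holds. Suppose that a $d$-regular graph $G$ is partitioned into $a$ linear forests, where $1\le s:=2a-d=O(\log n)$. Let $q\ge C_0s\log n$ and let $R_1,R_2,R_3\sim G(n,q/n)$ be independent. Then whp $G+R_1+R_2+R_3$ contains $a$ edge-disjoint Hamilton cycles.
\end{lem}

\begin{proof}
Complete each forest to a Hamilton cycle of $K_n$, and call the added pairs \emph{gaps}. Each vertex lies in $s$ gaps in total. We eliminate the $sn/2$ gaps one at a time without creating new ones. Each will use at most $4\log n$ edges of $R_1$, two edges of $R_2$ and one edge of $R_3$.

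Expose $R_1$. By Chernoff bounds and Lemma~\ref{lem:sparse}, whp it has minimum degree at least $3q/4$, and
\begin{equation}\label{eq:sparse}
\text{every set $U$ with $|U|\le n/300$ spans at most $q|U|/100$ edges of $R_1$.}
\end{equation}
Also assign each pair of vertices to one of its ends, so that each vertex owns at least $n/2-1$ pairs.

Delete a gap $xy$ from its current cycle, leaving a Hamilton path $P$. Let $b=\lfloor n/2000\rfloor$. At most $2sn\log n$ edges of $R_1$ have been used. So for large $C_0$, the set $B$ of vertices meeting at least $q/4$ used edges has size at most $b$. Write $B^+=B\cup N_P(B)$. While some vertex outside $B$ has at least $q/4$ $R_1$-neighbours in $B^+$, add it to $B$. After $b$ additions, $B^+$ would have at most $6b$ vertices and span at least $bq/8$ edges, contradicting \eqref{eq:sparse}. So the process stops with $|B^+|\le6b$.

Every vertex outside $B$ now has at least $q/4$ unused $R_1$-edges to $V\sm B^+$. For $S\subseteq V\sm B$, let $N^*(S)$ be the set of vertices reached from $S$ by these edges. Then $S\cup N^*(S)$ spans at least $q|S|/8$ edges, so \eqref{eq:sparse} gives
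\begin{equation}\label{eq:expand}
|N^*(S)|\ge10|S|\qquad\text{whenever }|S|\le n/4000.
\end{equation}

We first move both ends out of $B$. Expose in $R_2$, one at a time, unexposed pairs $xz$ owned by $x$ with $z\notin B^+$, until we find an edge. Rotate $x$ with pivot $z$. Do the same for $y$ with a pivot $z'\notin B^+\cup\{z\}$, and call the resulting path $P'$. Its ends lie outside $B$, and no vertex outside $B^+\cup\{z,z'\}$ has a path neighbour in $B$. Both properties are preserved by rotations with pivots outside $B^+\cup\{z,z'\}$.

Fix one end of $P'$. Let $S_j$ be the set of positions that the other end can reach by at most $j$ such rotations along unused edges of $R_1$. Each deleted edge has an end in $S_j$, so these rotations do not change the edges at any vertex outside $S_j\cup N_{P'}(S_j)$. Each such vertex in $N^*(S_j)\sm\{z,z'\}$ therefore has a $P'$-neighbour in $S_{j+1}$. If $|S_j|\le n/4000$, then \eqref{eq:expand} gives
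\[ |S_{j+1}|\ge\tfrac12(10|S_j|-3|S_j|-2)\ge2|S_j|. \]
So at least $n/4000$ positions can be reached within $2\log n$ rotations. Repeating this at the other end of each resulting path, we obtain $\Omega(n^2)$ pairs of ends. Expose the unexposed ones in $R_3$ until we find an edge, and use it to close the corresponding path. Only the $R_1$-edges added to obtain this path are marked as used.

A search in $R_2$ can fail only if some vertex has exposed $n/4$ of its own pairs and found fewer than $s$ edges. A search in $R_3$ can fail only if $\Omega(n^2)$ exposed pairs have given fewer than $sn$ edges. By Chernoff bounds, whp neither happens.
\end{proof}

For the second step, the key observation is that all perfect matchings are isomorphic. So a fixed perfect matching plus three random ones is, up to relabelling, a sum of four random ones. By Theorem~\ref{thm:contig} it whp has a Hamilton decomposition. To use this we must deal with odd cycles in the $2$-factor being absorbed, and with odd $n$.

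For a regular multigraph $H$, let $\lambda(H)$ be the norm of its adjacency matrix on the vectors orthogonal to the all-ones vector. Adding or deleting a $j$-regular spanning multigraph changes $\lambda$ by at most $j$.

\begin{thm}[Friedman \cite{Friedman}]\label{thm:friedman}
For fixed $K\ge3$ and even $n$, the sum of $K$ independent uniformly random perfect matchings whp has $\lambda\le2\sqrt K$.
\end{thm}

\begin{thm}[Ferber and Jain \cite{FJ}]\label{thm:fj}
If $d$ and the even integer $n$ are sufficiently large, then every simple $d$-regular graph on $n$ vertices with $\lambda<d^{2/3}$ can be partitioned into perfect matchings.
\end{thm}

\begin{lem}\label{lem:factorise}
There is a constant $K$, divisible by $4$, such that the following holds for even $n$. If $Q$ is any $2$-regular multigraph, then whp the sum $H$ of $Q$ and $K$ independent uniformly random perfect matchings can be partitioned into perfect matchings.
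\end{lem}

\begin{proof}
Let $K$ be large and $\Delta=K+2$. By Theorem~\ref{thm:friedman}, whp $\lambda(H)\le2\sqrt K+2\le\Delta/100$. Call a random edge \emph{repeated} if it is parallel to an edge of $Q$ or of an earlier matching. The expected number of vertices meeting two repeated edges is $O(1/n)$. So whp $H$ becomes simple on deleting a submultigraph $P$ of maximum degree at most $2$. We will cover $P$ by $3000$ edge-disjoint perfect matchings of $H$, after which Theorem~\ref{thm:fj} applies to what remains.

We claim that every subgraph $H'$ of $H$ of even order and minimum degree at least $0.99\Delta$ has a perfect matching. We use the expander mixing lemma, which gives
\[ \big|e_H(A,B)-\Delta|A||B|/n\big|\le0.01\Delta\sqrt{|A||B|}. \]
If the claim fails, then by Tutte's theorem $H'-S$ has at least $|S|+2$ components for some $S$. Let $U$ be the union of all but a largest one. Then $|U|>|S|$ and $e_H(U,U\cup S)\ge0.99\Delta|U|$, so the mixing lemma gives $|U|>n/3$. We can therefore divide the components into two groups with at least $n/9$ vertices each. Choose sets $A$ and $B$ of size $\lceil n/9\rceil$ from the two groups. No edge of $H'$ joins them, so $e_H(A,B)\le0.01\Delta|A|$. This contradicts the mixing lemma.Split $P$ into three matchings, and each of these randomly into $1000$ parts. Multiplicities in $H$ are at most $3$, so a given vertex sends more than $\Delta/200$ edges to the vertices of a given part with probability $e^{-\Omega(\Delta)}$. Each such event depends on $O(\Delta^2)$ others, so by the Local Lemma we can avoid them all. For each part $M$ in turn, delete from $H-P$ the vertices of $M$ and the perfect matchings already chosen. The claim applies to the resulting graph, and extends $M$ to a perfect matching.
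\end{proof}

\begin{lem}[Absorption]\label{lem:absorb}
There is a constant $k\ge2$ such that for every $2$-regular multigraph $Q$, the sum of $Q$ and $k$ independent copies of $G_{n,2}$ has a Hamilton decomposition with probability $1-o(1)$, uniformly in $Q$.
\end{lem}

\begin{proof}
For uniformity, take the worst $Q$ for each $n$. If $n$ is odd, choose a vertex $v$ on an odd cycle of $Q$ and put $V'=V\sm\{v\}$. We \emph{pinch} a multigraph on $V'$ with some marked edges by replacing each marked edge $ab$ with $av$ and $vb$. If $n$ is even, put $V'=V$ and let pinching simply forget the marks. In both cases $Q$ is obtained by pinching a $2$-regular multigraph $Q'$ on $V'$ with one marked edge.

Let $X_j$ consist of $2j$ independent uniformly random perfect matchings of $V'$, with $j$ of their edges marked uniformly at random. We claim that for fixed $j\ge2$,
\begin{equation}\label{eq:pinch}
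\text{the multigraph obtained by pinching $X_j$ is contiguous to $G'_{n,2j}$.}
\end{equation}
For even $n$ this is Theorem~\ref{thm:contig}(ii). For odd $n$, pinching gives a bijection from configurations on $V'$ with an ordered list of $j$ distinct oriented edges to configurations on $V$ with no loop at $v$. A listed edge is a loop with probability $o(1)$, whereas a configuration is loopless with probability $\Omega(1)$. So pinching $j$ random edges of $G'_{n-1,2j}$ gives $G'_{n,2j}$ up to $o(1)$ in total variation. Now \eqref{eq:pinch} again follows from Theorem~\ref{thm:contig}(ii).

Call a copy of $X_2$ a \emph{block}, and let $k/2=K/4+2(K+2)$. By \eqref{eq:pinch} and Theorem~\ref{thm:contig}(i), we may replace the $k$ random $2$-factors by $k/2$ independent pinched blocks. By Lemma~\ref{lem:factorise}, whp $Q'$ and the first $K/4$ blocks can be partitioned into perfect matchings $M_1,\dots,M_{K+2}$. Condition on these matchings with their marks, and on the number of marks in each matching of the other blocks.

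Define the \emph{excess} of a family of perfect matchings to be twice its number of marks minus its number of matchings. Start with the families $\{M_i\}$. Their excesses sum to zero, and each negative excess equals $-1$. Every block splits into an unmarked matching, of excess $-1$, and a triple of excess $1$. For each family of excess $-1$, take a new block, give its triple to this family, and give its unmarked matching to a family of positive excess. This makes all excesses zero using at most $K+2$ blocks. Distribute the remaining blocks whole, giving at least one to each family.

Each family now has $2j$ matchings and $j$ marks, for some bounded $j\ge2$, and only one of its matchings is fixed. After a uniformly random relabelling of $V'$, it is distributed as $X_j$ conditioned on the number of marks in each matching. This condition has probability $\Omega(1)$. By \eqref{eq:pinch} and Theorem~\ref{thm:contig}(iii), whp each pinched family has a Hamilton decomposition.
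\end{proof}

The failure probability in Lemma~\ref{lem:absorb} is not quantified, so we cannot take a union bound over many applications. Instead, we treat the $2$-factors spent on a failed attempt as further $2$-factors to be absorbed.

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Write $h=\min\{d,\log^2n\}$. If $d>\log^2n$, use Theorem~\ref{thm:la} to partition $G$ into $a=d/2+O(\log n)$ linear forests. Counting edges shows that $a>d/2$. By Lemma~\ref{lem:embed}, three groups of $O(\log^2n)$ random $2$-factors whp contain the graphs needed for Lemma~\ref{lem:pack}. Removing the resulting $a$ Hamilton cycles from the sum of $G$ and these $2$-factors leaves a regular multigraph of degree $O(h)$. If $d\le\log^2n$, we take $G$ itself as this remainder.

If $d$ is odd then $n$ is even, and by Theorem~\ref{thm:contig} the sum of two further random $2$-factors whp contains a perfect matching. Set it aside and add their other edges to the remainder. The remainder now has even degree, so by Petersen's theorem it splits into $O(h)$ $2$-factors. Put these in a queue.

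Divide the unexposed random $2$-factors into $b$ batches of size $k$, adding the fewer than $k$ left over to the queue. For large $C$ the queue has length at most $b/2$. For each batch in turn, try to decompose it into Hamilton cycles together with the first member of the queue, or by itself if the queue is empty. On success, remove that member, if there is one. On failure, append the $k$ members of the batch to the queue. By Lemma~\ref{lem:absorb} and Theorem~\ref{thm:contig}, each attempt fails with conditional probability at most some $\eta=o(1)$.

Suppose that the queue is not empty at the end. Let $j\ge1$ be the number of attempts since it was last empty, with $j=b$ if it never was. If $f$ of these attempts failed, then $j/2+kf-(j-f)>0$, so $f\ge j/(2k+2)$. The probability that this happens for some $j$ is at most
\[ \sum_{j\ge1}2^j\eta^{j/(2k+2)}=o(1). \qedhere \]
\end{proof}

\section{Concluding remarks}\label{sec:conc}

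The linear arboricity $\mathrm{la}(G)$ is the least number of linear forests that partition the edges of $G$. Akiyama, Exoo and Harary \cite{AEH} conjectured that $\mathrm{la}(G)=\lceil(d+1)/2\rceil$ for every $d$-regular $G$ with $d\ge1$. If so, Lemma~\ref{lem:pack} applies with $s\le2$, and $O(\log n)$ random $2$-factors suffice in Theorem~\ref{thm:decomp}.

Conversely, suppose that $r$ random $2$-factors suffice for $d$-regular graphs, and apply this to many disjoint copies of $G$. Each Hamilton cycle meets each copy in a linear forest, so $\mathrm{la}(G)\le\lceil d/2\rceil+r$. Thus the following would imply the Linear Arboricity Conjecture for all even $d$.

\begin{conj}
If $G$ is a regular graph of positive degree and $F\sim G_{n,2}$, then whp $G+F$ has a Hamilton decomposition.
\end{conj}

A random perfect matching cannot replace $F$ here. Indeed, let $G$ be a union of copies of $K_{d+1}$ with $d$ odd. With probability $\Omega(1)$ the matching has an edge inside some copy, and then fewer than $d+1$ edges leave that copy. For a single Hamilton cycle we see no such obstruction.

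\begin{conj}
If $n$ is even, $G$ is a regular graph of degree at least $2$ and $M\sim G_{n,1}$, then whp $G\cup M$ is Hamiltonian.
\end{conj}

When $G$ is a union of triangles, contracting them shows that this includes the Hamiltonicity of random cubic graphs.

\end{document}
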